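\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\iprod}[1]{\left\langle #1\right\rangle}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[An electrical analysis of interacting diffusions]{An electrical analysis of interacting diffusions on arbitrary weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brownian particles are indexed by the vertices of a weighted graph, and each pair attracts with a constant force proportional to its edge weight. Chatterjee and Pal asked what can be said explicitly about the invariant distribution of this system. We show that for every graph and all weights it is governed by one electrical network, in which each conductance equals the weight of the edge divided by the square root of its effective resistance. The covariance matrix lies between $1$ and $9\pi/8$ times that of the Gaussian free field of this network. The logarithmic Laplace transform is, up to a factor of four in its argument, the least energy of a flow that respects the weights as capacities. Combined with the recently announced proof of the Kannan--Lov\'asz--Simonovits conjecture, this also gives the relaxation time up to universal constants. The results hold for any arrangement of hyperplanes, and show that the Lewis position of a subspace of $L_1$ is isotropic up to a factor smaller than two. Finally, we prove, in the convex order and for all masses, the prediction of Chatterjee and Pal that heavier particles in their gravity model are ranked closer to the middle.
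\end{abstract}

\maketitle

\section{Introduction}

Take a connected graph on $\{1,\ldots,n\}$ with edge weights $\beta_{ij}=\beta_{ji}\ge0$, and let
\begin{equation}\label{sde}
dX_t(i)=\frac12\sum_{j}\beta_{ij}\sign\big(X_t(j)-X_t(i)\big)\,dt+dW_t(i),\qquad i=1,\ldots,n,
\end{equation}
where the $W(i)$ are independent Brownian motions. Seen from its average, this system has a unique invariant distribution. It lives on $H=\{x:\sum_ix_i=0\}$ and has density proportional to
\begin{equation}\label{graphlaw}
\exp\Big(-\sum_{i<j}\beta_{ij}\abs{x_i-x_j}\Big).
\end{equation}
Let $X$ have this law. We begin with two examples that can be solved by hand.

The first is a tree. The differences across the edges are then independent two-sided Exponentials, with $E\abs{X_i-X_j}=1/\beta_{ij}$. The covariance of $X$ is twice that of the Gaussian free field with conductances $\beta_{ij}^2$.

The second is the complete graph with unit weights. Now the drift of a particle depends only on its rank, and by the theorem of Pal and Pitman \cite{PP} the spacings are independent Exponentials with rates $i(n-i)$. It follows that $E\abs{X_i-X_j}=2/n$. A free field with fluctuations this small needs conductances of order $n$, although every weight is one.

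So the right conductance of an edge cannot be read off from its weight. Still, the examples share a feature. Write $R_{ij}$ for the effective resistance between $i$ and $j$ in the network with conductances $c$. Then $c_{ij}=\beta_{ij}^2$ on the tree and $c_{ij}=n/2$ on the complete graph both solve
\begin{equation}\label{network}
c_{ij}=\frac{\beta_{ij}}{\sqrt{R_{ij}}}\qquad\text{for all } i\ne j.
\end{equation}

The system \eqref{sde} comes from Chatterjee and Pal \cite{CP}, whose weights are half of ours. They described invariant distributions by independent Exponentials when the drift has the symmetry of a Coxeter group. For general graphs they asked which properties of \eqref{graphlaw} can be described explicitly, and they regarded this as extremely difficult. We show that \eqref{network} provides an answer on every graph.

It costs nothing to be more general. Let $(a_e)$ be a finite family of nonzero vectors spanning $\rr^d$, put
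\[
k(x)=\sum_e\abs{\iprod{a_e,x}},
\]
and let $X$ have density proportional to $e^{-k}$. This is the invariant law of the diffusion with drift $-\frac12\nabla k$, which is constant on each chamber cut out by the hyperplanes $a_e^\perp$. There is a unique positive definite matrix $\Gamma$ such that
\begin{equation}\label{lewis}
\Gamma^{-1}=\sum_e\frac{a_ea_e^\top}{\sigma_e},\qquad \sigma_e=\iprod{a_e,\Gamma a_e}^{1/2}.
\end{equation}
It was introduced in Banach space theory by Lewis \cite{Lew}, and a simple iteration computes it (Lemma \ref{compare}). For a graph, take the space $H$ and the vectors $a_{ij}=\beta_{ij}(\mathbf e_i-\mathbf e_j)$, one for each edge. Then \eqref{lewis} becomes \eqref{network}, and $\Gamma$ is the covariance of the Gaussian free field of that network. We write $\preceq$ for the usual order on symmetric matrices.

\begin{thm}\label{cov}
In every dimension and for every family $(a_e)$,
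\[
\Gamma\preceq\Cov(X)\preceq\frac{9\pi}{8}\,\Gamma .
\]
Even for graphs, the constant $1$ is optimal, and $9\pi/8$ cannot be replaced by a number smaller than $2$.
\end{thm}

Thus the standard deviation of every linear statistic is between $1$ and $1.88$ times its free field value. The tails are not Gaussian, but the same network determines them. Call $f=(f_e)$ a \emph{flow for} $\theta\in\rr^d$ if $\sum_ef_ea_e=\theta$. With minima taken over such flows, and $\min\emptyset=\infty$, define
\[
\En(\theta)=\min_{\norm{f}_\infty\le1}\ \frac12\sum_e\sigma_ef_e^2,\qquad
N_p(\theta)=\min_f\ \max\Big\{\Big(p\sum_e\sigma_ef_e^2\Big)^{1/2},\ p\norm{f}_\infty\Big\}.
\]
On a graph, $\beta_ef_e$ is an ordinary flow with sources $\theta$. So $\En(\theta)$ is half the least electrical energy, in the network \eqref{network}, of a flow that carries at most $\beta_e$ through each edge $e$.

\begin{thm}\label{tails}
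For every $\theta\in\rr^d$,
\begin{equation}\label{laplace}
\En(\theta)\le\log Ee^{\iprod{\theta,X}}\le\En(4\theta).
\end{equation}
Moreover, there are universal constants $c,C>0$ such that for all $\theta\ne0$ and $p\ge1$ we have $cN_p(\theta)\le\norm{\iprod{\theta,X}}_p\le5N_p(\theta)$ and
\[
P\big(\iprod{\theta,X}\ge CN_p(\theta)\big)\le e^{-p},\qquad P\big(\iprod{\theta,X}\ge cN_p(\theta)\big)\ge e^{-Cp}.
\]
\end{thm}

For the distance between particles $i$ and $j$, the quantity $N_p$ starts at $N_1=\sqrt{R_{ij}}$. As $p\to\infty$ it is asymptotic to $p$ divided by the weight of the minimum cut between $i$ and $j$.

Theorem \ref{cov} also gives the speed of the diffusion. Let $K_d$ be the least constant such that every log-concave law on $\rr^d$ has Poincar\'e constant at most $K_d$ times the operator norm of its covariance. Klartag \cite{Kla} proved that $K_d\le C\log(d+1)$. Recent preprints \cite{BKL,BaK} prove the Kannan--Lov\'asz--Simonovits conjecture, which states that $\sup_dK_d<\infty$. Nothing else in this paper depends on these results.

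\begin{cor}\label{relax}
The inverse spectral gap $t_{\mathrm{rel}}$ of the diffusion satisfies
\[
2\norm{\Gamma}\le t_{\mathrm{rel}}\le\frac{9\pi}{4}K_d\norm{\Gamma}.
\]
On a graph, $1/\norm{\Gamma}$ is the least positive eigenvalue of the Laplacian of \eqref{network}.
\end{cor}

Two further consequences appear below. Corollary \ref{geom} restates Theorem \ref{cov} as a fact about sections of the cross-polytope. Theorem \ref{general} extends it to even convex potentials between linear and quadratic growth, such as $\abs{t}^p$ with $1\le p\le2$ or $\log\cosh t$. For these potentials the self-consistent harmonic approximation is therefore correct up to universal constants on every graph.

The second question in \cite{CP} concerns the order of the particles. In the \emph{gravity model} the particles have masses $m_i>0$ and $\beta_{ij}=m_im_j$. Chatterjee and Pal predicted that heavy particles stay in the middle and light ones at the ends. They verified this, through P\'olya's urn, when all masses but one are equal. Let $\rank(i)$ be the position of $X_i$ in increasing order. By symmetry it has mean $(n+1)/2$.

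\begin{thm}\label{ranks}
Suppose that $\beta_{1j}\ge\beta_{2j}$ for all $j\ge3$. Then for every convex $\varphi:\rr\to\rr$,
\[
E\varphi(\rank(1))\le E\varphi(\rank(2)),\qquad E\varphi(X_1)\le E\varphi(X_2).
\]
In particular, in the gravity model with arbitrary masses, the rank of a heavier particle is smaller in the convex order than the rank of a lighter one.
\end{thm}

For instance, the heavier particle has the smaller rank variance, and is less likely to be first or last. Proposition \ref{jacobi} adds the size of all fluctuations in this model, by an explicit recursion in the masses.

\medskip
On $\mathbb Z^d$ with unit weights, \eqref{graphlaw} is the real-valued solid-on-solid model. Its fluctuations were bounded by Bricmont, Fontaine and Lebowitz \cite{BFL} and by Brydges and Spencer \cite{BS}. See Magazinov and Peled \cite{MP} for other convex potentials on the lattice. Our proof represents $X$ as a mixture of Gaussian fields. This device is used for gradient models in \cite{BiS,BS,Sel,BCS} and in convex geometry in \cite{ENT,BK}.

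The closest results we know on general graphs are those of Barthe and Klartag \cite{BK} and Sellke \cite{Sel}. Their arguments give $\Cov(X)\preceq2(\sum_ea_ea_e^\top)^{-1}$, a comparison with the conductances $\beta_{ij}^2$. This is exact on trees, but it loses a factor of order $n$ on the complete graph. In the Lewis position, sharp volume estimates are due to Ball \cite{Ball}. They control determinants up to a factor exponential in $d$, and not individual directions. When the $a_e$ form a basis, the moment estimate in Theorem \ref{tails} is due to Gluskin and Kwapie\'n \cite{GK}.

The new step is Proposition \ref{key}. Size-biasing one conductance of the mixture at a time yields a closed matrix inequality for the covariance, with no loss depending on the dimension.

Some things remain open. We do not know whether the best upper constant in Theorem \ref{cov} is $2$. We also do not know whether, in the gravity model, the convex order can be strengthened to stochastic domination of $\abs{\rank(i)-(n+1)/2}$.

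\subsection{Outline of the paper}
Section \ref{setup} constructs $\Gamma$ and proves the lower bounds in Theorems \ref{cov} and \ref{tails}. The upper bounds are proved in Subsections \ref{covsec} and \ref{tailsec}, and Subsection \ref{gensec} treats other potentials. Examples follow in Subsection \ref{examples}. Subsection \ref{gravity} is about ranks and the gravity model.

\section{Diffusions with drift determined by hyperplanes}\label{setup}

The process $dX_t=-\frac12\nabla k(X_t)\,dt+dW_t$ is well posed in law and is reversible with respect to its unique invariant law $\mu(dx)\propto e^{-k(x)}dx$; see \cite[Section 2]{CP}. Its Dirichlet form is $\frac12\int\abs{\nabla F}^2d\mu$. Throughout, we write
\[
\xi_e=\iprod{a_e,X},\qquad\Sigma=\Cov(X),\qquad\Lambda(\theta)=\log Ee^{\iprod{\theta,X}}.
\]
For a positive definite matrix $A$, put
\[
\Phi(A)=\sum_e\frac{a_ea_e^\top}{\iprod{a_e,Aa_e}^{1/2}}.
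\]
Equation \eqref{lewis} reads $\Gamma^{-1}=\Phi(\Gamma)$. The following lemma is essentially contained in \cite{Lew} and in Cohen and Peng \cite{CoP}.

\begin{lemma}\label{compare}
Equation \eqref{lewis} has a unique positive definite solution. For positive definite $A$ and $t>0$,
\[
A^{-1}\succeq t\Phi(A)\ \Longrightarrow\ A\preceq t^{-2}\Gamma,\qquad
A^{-1}\preceq t\Phi(A)\ \Longrightarrow\ A\succeq t^{-2}\Gamma.
\]
The iteration $A\mapsto\Phi(A)^{-1}$ converges to $\Gamma$ geometrically.
\end{lemma}

\begin{proof}
Since the $a_e$ span, the function $\frac12\log\det A-\sum_e\iprod{a_e,Aa_e}^{1/2}$ tends to $-\infty$ at the boundary of the positive definite cone and at infinity. A maximizer $\Gamma$ satisfies \eqref{lewis}.

If $A\preceq\lambda\Gamma$, then $\Phi(A)\succeq\lambda^{-1/2}\Gamma^{-1}$, so $\Phi(A)^{-1}\preceq\sqrt\lambda\,\Gamma$. The same holds with all inequalities reversed, and this gives the convergence. Now let $A^{-1}\succeq t\Phi(A)$, and take the least $\lambda$ with $A\preceq\lambda\Gamma$. We get $A\preceq t^{-1}\sqrt\lambda\,\Gamma$, whence $\lambda\le t^{-2}$. The second implication is symmetric. The case $t=1$ gives uniqueness.
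\end{proof}

On a graph, if $A$ is the free field covariance for some conductances with effective resistances $R'$, then $\Phi(A)$ is the Laplacian with conductances $\beta_{ij}/\sqrt{R'_{ij}}$. So it is enough to solve \eqref{network} up to a constant factor.

The lower bounds come from the Fisher information. For $\theta\ne0$, let $\rho_\theta$ be the continuous density of $\iprod{\theta,X}$. It is even and log-concave, so it is largest at zero.

\begin{prop}\label{lower}
We have $\Sigma\succeq\Gamma$, and $\rho_\theta(0)\le\frac12\iprod{\theta,\Gamma\theta}^{-1/2}$ for all $\theta\ne0$.
\end{prop}

\begin{proof}
The density $p$ of $X$ is Lipschitz and decays exponentially, and $\partial_vp=-p\,\partial_vk$ almost everywhere. Integration by parts, on the whole space and on two half-spaces, gives
\begin{equation}\label{ibp}
E\big[\partial_vk(X)\iprod{\theta,X}\big]=\iprod{\theta,v},\qquad
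E\big[\partial_vk(X)\sign\iprod{\theta,X}\big]=2\rho_\theta(0)\iprod{\theta,v}.
\end{equation}
Let $J=E[\nabla k(X)\nabla k(X)^\top]$, which is invertible by the first identity. Take $v=J^{-1}\theta$ in both identities and apply the Cauchy--Schwarz inequality. This yields
\begin{equation}\label{cr}
\Sigma\succeq J^{-1},\qquad 2\rho_\theta(0)\le\iprod{\theta,J^{-1}\theta}^{-1/2}.
\end{equation}
Since $\nabla k(X)=\sum_e\sign(\xi_e)a_e$, the second identity in \eqref{ibp} also gives
\[
J=\sum_e2\rho_{a_e}(0)\,a_ea_e^\top\preceq\Phi(J^{-1}).
\]
By Lemma \ref{compare}, $J^{-1}\succeq\Gamma$. Both claims now follow from \eqref{cr}.
\end{proof}

\begin{prop}\label{lowerlap}
For all $\theta$ we have $\Lambda(\theta)\ge\En(\theta)$.
\end{prop}

\begin{proof}
Shift the variable of integration by $y$ and use Jensen's inequality:
\[
\Lambda(\theta)=\log Ee^{\iprod{\theta,X+y}-k(X+y)+k(X)}\ge\iprod{\theta,y}-E\big[k(X+y)-k(X)\big].
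\]
Each $\xi_e$ is symmetric, with density at most $1/(2\sigma_e)$. Hence
\begin{align*}
E\abs{\xi_e+t}-E\abs{\xi_e}&=\int_0^{\abs t}P(\abs{\xi_e}\le s)\,ds\\
&\le\int_0^{\abs t}\min(1,s/\sigma_e)\,ds=\max_{\abs{f}\le1}\Big(ft-\frac{\sigma_ef^2}{2}\Big).
\end{align*}
Therefore
\[
\Lambda(\theta)\ge\sup_y\min_{\norm f_\infty\le1}\Big[\Big\langle\theta-\sum_ef_ea_e,\,y\Big\rangle+\frac12\sum_e\sigma_ef_e^2\Big].
\]
The bracket is affine in $y$ and convex in $f$, and $f$ ranges over a compact convex set. By the minimax theorem the right side equals $\En(\theta)$.
\end{proof}

\section{Random conductances and upper bounds}

\subsection{The covariance}\label{covsec}

Let $S$ be the reciprocal of the square of a standard Gaussian variable. Then $Ee^{-\lambda S}=e^{-\sqrt{2\lambda}}$, so that $e^{-\abs t}=Ee^{-St^2/2}$. We need the size-biasing formula for this infinitely divisible law: for Borel $G\ge0$,
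\begin{equation}\label{bias}
E\big[S\,G(S)\big]=\int_0^\infty EG(S+s)\,\frac{ds}{\sqrt{2\pi s}}.
\end{equation}
To check it, note that for $G(u)=e^{-\lambda u}$ both sides equal $(2\lambda)^{-1/2}e^{-\sqrt{2\lambda}}$, and that Laplace transforms determine measures.

Fix a vector $\theta$ that has a flow $f$ with $\norm f_\infty<1$; the case $\theta=0$ is included. From now on $S=(S_e)$ is a vector. Let $\pi$ be the law under which its coordinates are independent copies of the variable above, and put $Q=\sum_eS_ea_ea_e^\top$. Let $E_\theta$ denote expectation when $(X,S)$ has law proportional to
\begin{equation}\label{joint}
\exp\Big(\iprod{\theta,x}-\frac12\iprod{x,Qx}\Big)\,dx\,\pi(dS).
\end{equation}
The marginal law of $X$ is $\mu_\theta(dx)\propto e^{\iprod{\theta,x}-k(x)}dx$, which has all moments because $\abs{\iprod{\theta,x}}\le\norm f_\infty k(x)$. Given $S$, the vector $X$ is Gaussian with mean $Q^{-1}\theta$ and covariance $Q^{-1}$. Hence $T=E_\theta Q^{-1}$ is finite and positive definite, and $E_\theta X=T\theta$. Put
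\[
r_e=\iprod{a_e,Q^{-1}a_e},\qquad u_e=\iprod{a_e,Q^{-1}\theta},\qquad q_e=(r_e+u_e^2)^{1/2}.
\]
Given $S$, the variable $\xi_e$ has mean $u_e$ and variance $r_e$.

\begin{prop}\label{key}
With $\kappa=\sqrt{8/(9\pi)}$,
\[
T^{-1}\succeq\kappa\sum_e\frac{a_ea_e^\top}{E_\theta q_e}.
\]
\end{prop}

\begin{proof}
Fix $z\in\rr^d$ and let $b_e=\iprod{a_e,Q^{-1}z}$. Since $Q^{-1}=Q^{-1}QQ^{-1}$,
\begin{equation}\label{energy}
\iprod{z,Tz}=\sum_eE_\theta\big[S_eb_e^2\big].
\end{equation}
Apply \eqref{bias} to $S_e$, holding $x$ and the other coordinates fixed. Increasing $S_e$ by $s$ multiplies the exponential in \eqref{joint} by $e^{-s\xi_e^2/2}$. By the Sherman--Morrison formula, it also divides $b_e$ by $1+sr_e$. Thus
\[
E_\theta\big[S_eb_e^2\big]=\int_0^\infty E_\theta\Big[\frac{b_e^2}{(1+sr_e)^2}\,e^{-s\xi_e^2/2}\Big]\frac{ds}{\sqrt{2\pi s}}.
\]
Integrating out the Gaussian variable $\xi_e$ given $S$, we get $E_\theta[S_eb_e^2]=E_\theta[b_e^2\psi_e]$, where
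\begin{equation}\label{psi}
\psi_e=\int_0^\infty(1+sr_e)^{-5/2}\exp\Big(-\frac{su_e^2}{2(1+sr_e)}\Big)\frac{ds}{\sqrt{2\pi s}}.
\end{equation}
The substitution $t^2=s/(1+sr_e)$ gives
\[
\psi_e=\sqrt{\frac2\pi}\int_0^{1/\sqrt{r_e}}(1-r_et^2)e^{-u_e^2t^2/2}\,dt
\ge\sqrt{\frac2\pi}\int_0^{1/q_e}(1-q_e^2t^2)\,dt=\frac{\kappa}{q_e}.
\]
By the Cauchy--Schwarz inequality,
\[
E_\theta\big[b_e^2/q_e\big]\ge\frac{(E_\theta b_e)^2}{E_\theta q_e}=\frac{\iprod{a_e,Tz}^2}{E_\theta q_e}.
\]
Insert this in \eqref{energy} and put $z=T^{-1}y$, with $y$ arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cov}]
The lower bound is Proposition \ref{lower}. For the upper bound take $\theta=0$. Then $T=\Sigma$ and $E_0q_e=E_0\sqrt{r_e}\le\iprod{a_e,\Sigma a_e}^{1/2}$. So Proposition \ref{key} gives $\Sigma^{-1}\succeq\kappa\Phi(\Sigma)$, and Lemma \ref{compare} gives $\Sigma\preceq\kappa^{-2}\Gamma$. The statements about the constants are shown in Examples 1 and 2 below.
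\end{proof}

\begin{proof}[Proof of Corollary \ref{relax}]
The inverse spectral gap is twice the Poincar\'e constant of $\mu$. That constant is at least $\norm\Sigma$, as linear test functions show, and at most $K_d\norm\Sigma$. Now use Theorem \ref{cov}.
\end{proof}

For $\theta=0$, a linear statistic $\iprod{z,X}$ is a mixture of centered Gaussians whose variance has mean $\iprod{z,\Sigma z}$. Jensen's inequality and Theorem \ref{cov} therefore give, for $z\ne0$,
\begin{equation}\label{first}
E\abs{\iprod{z,X}}\le\frac32\iprod{z,\Gamma z}^{1/2},\qquad\rho_z(0)\ge\frac{2}{3\pi}\iprod{z,\Gamma z}^{-1/2}.
\end{equation}

Let $K=\{x:k(x)\le1\}$. Up to linear maps, these polytopes are exactly the central sections of cross-polytopes, and they approximate the unit ball of any finite-dimensional subspace of $L_1$. One says that $K$ is in \emph{Lewis position} if $\Gamma=I$.

\begin{cor}\label{geom}
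Let $K\subset\rr^d$ be in Lewis position and let $U$ be uniform on $K$. For every unit vector $z$,
\[
1\le(d+1)(d+2)E\iprod{z,U}^2\le\frac{9\pi}{8},\qquad
\frac{2d}{3\pi}\le\frac{\Vol_{d-1}(K\cap z^\perp)}{\Vol_d(K)}\le\frac d2.
\]
\end{cor}

\begin{proof}
The vector $X$ has the law of $U$ times an independent Gamma$(d+1)$ variable. Also, the ratio of volumes equals $d\rho_z(0)$. Apply Theorem \ref{cov}, Proposition \ref{lower} and \eqref{first}.
\end{proof}

For the cross-polytope itself, the bound $d/2$ is attained and is due to Meyer and Pajor \cite{MeP}.

\subsection{The Laplace transform}\label{tailsec}

Under the tilted law, Proposition \ref{key} involves the quantities $E_\theta\abs{\xi_e}$, which need not be of order $\sigma_e$. We control them on average, by applying Theorem \ref{cov} to systems with smaller weights.

\begin{lemma}\label{expabs}
If $0\le g_e\le1/2$ for all $e$, then $\log E\exp(\sum_eg_e\abs{\xi_e})\le3\sum_eg_e\sigma_e$.
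\end{lemma}

\begin{proof}
For $t\in[0,1]$, let $E^t$, $\Phi^t$ and $\Gamma^t$ refer to the vectors $(1-tg_e)a_e$. Differentiating in $t$ shows that
\[
\log E\exp\Big(\sum_eg_e\abs{\xi_e}\Big)=\int_0^1\sum_eg_eE^t\abs{\iprod{a_e,X}}\,dt.
\]
We have $(\Gamma^t)^{-1}=\Phi^t(\Gamma^t)\succeq\frac12\Phi(\Gamma^t)$, so $\Gamma^t\preceq4\Gamma$ by Lemma \ref{compare}. By \eqref{first}, $E^t\abs{\iprod{a_e,X}}\le3\sigma_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tails}]
The lower bound in \eqref{laplace} is Proposition \ref{lowerlap}. For the upper bound we may assume that $\En(4\theta)<\infty$. Let $f$ be any flow for $\theta$ with $\norm f_\infty\le1/4$, and put
\[
D(\theta)=\iprod{\theta,E_\theta X}=\iprod{\theta,T\theta}.
\]
The Cauchy--Schwarz inequality and Proposition \ref{key} give
\[
D(\theta)^2=\Big(\sum_ef_e\iprod{a_e,T\theta}\Big)^2\le\Big(\sum_ef_e^2E_\theta q_e\Big)\kappa^{-1}D(\theta).
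\]
Given $S$, the mean of $\abs{\xi_e}$ is at least $\abs{u_e}$ and at least $\sqrt{2r_e/\pi}$. So $E_\theta q_e\le\sqrt{1+\pi/2}\,E_\theta\abs{\xi_e}$. Since $\kappa^{-1}\sqrt{1+\pi/2}<16/5$, we obtain
\begin{equation}\label{Dbound}
D(\theta)\le\frac{16}{5}\sum_ef_e^2E_\theta\abs{\xi_e}.
\end{equation}

The relative entropy of $\mu_\theta$ with respect to $\mu$ is $D(\theta)-\Lambda(\theta)\le D(\theta)$. Apply the entropy inequality and Lemma \ref{expabs} with $g_e=8f_e^2$:
\[
8\sum_ef_e^2E_\theta\abs{\xi_e}\le D(\theta)+24\sum_e\sigma_ef_e^2.
\]
Together with \eqref{Dbound} this gives $D(\theta)\le\frac25D(\theta)+\frac{48}{5}\sum_e\sigma_ef_e^2$, that is, $D(\theta)\le16\sum_e\sigma_ef_e^2$. The same bound applies to $t\theta$ and $tf$ for $0<t\le1$. Hence
\[
\Lambda(\theta)=\int_0^1D(t\theta)\,\frac{dt}{t}\le8\sum_e\sigma_ef_e^2=\frac12\sum_e\sigma_e(4f_e)^2.
\]
Minimizing over $f$ proves \eqref{laplace}.

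We turn to the moments. Write $\zeta=\iprod{\theta,X}$ and $N=N_p(\theta)$. From the definitions, for $t>0$,
\begin{equation}\label{dictionary}
\En(t\theta)\le p/2\quad\Longleftrightarrow\quad tN\le p.
\end{equation}
For $t=p/(4N)$ we thus have $Ee^{t\abs\zeta}\le2e^{p/2}$. As $\abs\zeta^p\le(p/(et))^pe^{t\abs\zeta}$, it follows that $\norm\zeta_p\le8N/\sqrt e\le5N$.

Conversely, a log-concave variable satisfies $\norm\zeta_q\le C_0(q/p)\norm\zeta_p$ for $q\ge p\ge1$, with $C_0$ universal \cite[Theorem 2.4.6]{BGVV}. For $t=cp/\norm\zeta_p$ with $c$ a small universal constant, expanding the exponential gives
\[
Ee^{t\zeta}\le e^{cp}+\sum_{q\in\mathbb N,\ q>p}(C_0ec)^q\le e^{p/2}.
\]
By \eqref{laplace} and \eqref{dictionary}, $cN\le\norm\zeta_p$.

The upper tail bound is Markov's inequality for $\abs\zeta^p$. The lower one follows from symmetry and the Paley--Zygmund inequality, which gives $P(\abs\zeta\ge\frac12\norm\zeta_p)\ge\frac14(2C_0)^{-2p}$.
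\end{proof}

\subsection{Other potentials}\label{gensec}

Let each $V_e$ be an even, convex, nonconstant function on $\rr$ such that $V_e'(t)/t$ is nonincreasing on $(0,\infty)$. Then $V_e'$ is continuous and positive on $(0,\infty)$. In this subsection $X$ has density proportional to $\exp(-\sum_eV_e(\iprod{a_e,x}))$, and \eqref{lewis} is replaced by
\begin{equation}\label{scha}
\Gamma^{-1}=\sum_ec_ea_ea_e^\top,\qquad c_e=\frac{V_e'(\sigma_e)}{\sigma_e},\qquad\sigma_e=\iprod{a_e,\Gamma a_e}^{1/2}.
\end{equation}
Any maximizer of $\frac12\log\det A-\sum_eV_e(\iprod{a_e,Aa_e}^{1/2})$ is a solution, and one exists as in Lemma \ref{compare}.

\begin{thm}\label{general}
Every positive definite solution of \eqref{scha} satisfies
\[
\tfrac13\Gamma\preceq\Cov(X)\preceq6\Gamma.
\]
\end{thm}

\begin{proof}
For the lower bound, \eqref{ibp} and \eqref{cr} remain valid with the new potential in place of $k$. Integration by parts now gives
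\[
J=\sum_e\Big(\int\rho_{a_e}\,dV_e'\Big)a_ea_e^\top.
\]
The measure $dV_e'$ gives mass $2c_e\sigma_e$ to $[-\sigma_e,\sigma_e]$, and it has density at most $c_e$ outside this interval. Let $\lambda$ be least with $J\preceq\lambda\Gamma^{-1}$. By \eqref{cr}, $2\rho_{a_e}(0)\le\sqrt\lambda/\sigma_e$, so the integral above is at most $c_e(1+\sqrt\lambda)$. Hence $\lambda\le1+\sqrt\lambda$ and $\lambda<3$. By \eqref{cr} again, $\Cov(X)\succeq\frac13\Gamma$.

For the upper bound, first replace $V_e$ by $U_e(t)=c_e\sigma_e(\sigma_e^2+t^2)^{1/2}$, and call the resulting covariance $\Sigma_U$. With $\tilde a_e=c_e\sigma_ea_e$ and $\epsilon_e=c_e\sigma_e^2$ we have
\[
U_e(\iprod{a_e,x})=\big(\epsilon_e^2+\iprod{\tilde a_e,x}^2\big)^{1/2}.
\]
So this law has the representation \eqref{joint}, with $\theta=0$, the vectors $\tilde a_e$, and an extra factor $\prod_ee^{-S_e\epsilon_e^2/2}$. Denote the corresponding expectation by $E_U$. In the proof of Proposition \ref{key}, formula \eqref{psi} becomes
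\[
\psi_e=\int_0^\infty(1+sr_e)^{-5/2}e^{-s\epsilon_e^2/2}\frac{ds}{\sqrt{2\pi s}}\ge(\epsilon_e^2+5r_e)^{-1/2},
\]
where we used $1+sr_e\le e^{sr_e}$. Let $\lambda$ now be least with $\Sigma_U\preceq\lambda\Gamma$, so that $E_Ur_e\le\lambda\epsilon_e^2$. The rest of that proof gives
\[
\Sigma_U^{-1}\succeq\sum_e\frac{\tilde a_e\tilde a_e^\top}{\epsilon_e\sqrt{1+5\lambda}}=\frac{\Gamma^{-1}}{\sqrt{1+5\lambda}}.
\]
Thus $\lambda^2\le1+5\lambda$ and $\lambda<6$.

It remains to show that $\Cov(X)\preceq\Sigma_U$. Here we follow \cite{BK,Sel}. For $t>0$ we have $V_e'(t)\ge c_e\min(t,\sigma_e)\ge U_e'(t)$. Hence the function
\[
h(x)=\prod_ee^{-(V_e-U_e)(\iprod{a_e,x})}
\]
is bounded, and is a positive mixture of indicators of symmetric convex sets. Let $\gamma_Q$ be the centered Gaussian law with covariance $Q^{-1}$. Conditioning $\gamma_Q$ on a symmetric convex set keeps it centered and decreases its covariance \cite{BL}. Therefore, with $w(S)=\int h\,d\gamma_Q$,
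\[
\Cov(X)\preceq\frac{E_U[w(S)Q^{-1}]}{E_U[w(S)]}.
\]
By Anderson's inequality \cite{And}, $w$ is nondecreasing in each $S_e$, while $\iprod{z,Q^{-1}z}$ is nonincreasing. Under $E_U$, the density of $S$ is $(\det Q)^{-1/2}$ times a product of functions of one variable. It is log-supermodular, since
\[
-\partial_{S_e}\partial_{S_{e'}}\log\det Q=\iprod{\tilde a_e,Q^{-1}\tilde a_{e'}}^2\ge0.
\]
The FKG inequality \cite{FKG,KR} now gives $\Cov(X)\preceq E_UQ^{-1}=\Sigma_U$.
\end{proof}

\subsection{Examples}\label{examples}

We return to the system \eqref{sde}. The symbol $\asymp$ means equality up to universal constants.
\medskip

\noindent\textbf{Example 1: Trees.} Here $R_e=1/c_e$ on every edge, so \eqref{network} gives $c_e=\beta_e^2$. As noted in the Introduction, $\Sigma=2\Gamma$.
\medskip

\noindent\textbf{Example 2: Edge-transitive graphs.} Let the graph have $m$ edges, unit weights and Laplacian $\Delta$ on $H$. By uniqueness, all the $\sigma_e$ are equal. Multiplying \eqref{lewis} by $\Gamma$ and taking traces gives $\sum_e\sigma_e=n-1$. Hence
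\[
\Gamma=\frac{n-1}{m}\,\Delta^{-1}.
\]
So the covariance is of the order of the Green function divided by the average degree.

Consider the complete bipartite graph $K_{2,L}$, whose smaller side is $\{1,2\}$. The formula gives $R_{12}=(L+1)/L^2$. On the other hand, integrating out the other $L$ particles shows that $X_1-X_2$ has density proportional to $\big((1+\abs t)e^{-\abs t}\big)^L$. By Laplace's method its variance is asymptotic to $1/L$. So the lower bound in Theorem \ref{cov} is optimal.
\medskip

\noindent\textbf{Example 3: Bounded fluctuations on recurrent graphs.} Fix $0<\gamma\le1$. Take layers $1,\ldots,L$ of sizes $n_j=\lceil j^\gamma\rceil$, and join any two vertices in consecutive layers by an edge of weight one.

Try the conductance $n_j$ on the edges between layers $j$ and $j+1$. Such an edge has effective resistance at most $2/n_j^2$, as one sees by keeping only these two layers. The resistance is at least $1/(3n_j^2)$, because the total conductance at a vertex of layer $j$ is at most $3n_j^2$. So \eqref{network} holds up to a constant factor.

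Let $o$ be the vertex of the first layer, and let $v$ belong to the last. Shorting each layer, and spreading a flow uniformly, show that the resistance between $o$ and $v$ is of order $\sum_{j\le L}n_j^{-3}$. By Lemma \ref{compare} and Theorem \ref{cov},
\[
\Var(X_o-X_v)\asymp\sum_{j\le L}j^{-3\gamma}.
\]
This stays bounded as $L\to\infty$ exactly when $\gamma>1/3$. Yet simple random walk on the infinite graph is recurrent for all $\gamma\le1/2$.

\subsection{Ranks and the gravity model}\label{gravity}

The proof of Theorem \ref{ranks} uses the familiar fact that the signs of a ferromagnetic field, given the absolute values, form an Ising model; see for example \cite{CAP}. We measure signs from the midpoint of the two particles being compared.

\begin{proof}[Proof of Theorem \ref{ranks}]
Put
\[
t=\tfrac12(X_1-X_2),\qquad Y_j=X_j-\tfrac12(X_1+X_2),\quad j\ge3.
\]
These are linear coordinates on $H$. The map $X\mapsto-X$ preserves the law, and changes the signs of $X_i$ and of $\rank(i)-(n+1)/2$. So it suffices to compare even convex functions $\varphi$ of these centered variables, and we may condition on $t>0$.

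Condition further on $t$ and on all the $\abs{Y_j}$, and let $\varepsilon_j=\sign Y_j$. For nonzero reals $x$ and $y$,
\[
\abs{x-y}=\max(\abs x,\abs y)-\sign(x)\sign(y)\min(\abs x,\abs y).
\]
By \eqref{graphlaw}, the conditional law of $\varepsilon$ is therefore proportional to
\[
\exp\Big(\sum_{3\le j<l}\beta_{jl}\min(\abs{Y_j},\abs{Y_l})\,\varepsilon_j\varepsilon_l+\sum_{j\ge3}(\beta_{1j}-\beta_{2j})\min(\abs{Y_j},t)\,\varepsilon_j\Big).
\]
This is a ferromagnetic Ising model with nonnegative external fields. An odd function of $\varepsilon$ has mean zero when the fields vanish. The fields multiply that law by a nondecreasing function of $\varepsilon$. So, by the FKG inequality, every odd nondecreasing function of $\varepsilon$ has nonnegative conditional mean.

Now $\rank(i)-(n+1)/2=\frac12\sum_{j\ne i}\sign(X_i-X_j)$. Hence the centered ranks of particles $1$ and $2$ are $r-Z$ and $-r-Z$, where
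\[
r=\frac12\Big(1+\#\{j:\abs{Y_j}<t\}\Big),\qquad Z=\frac12\sum_{j:\abs{Y_j}>t}\varepsilon_j.
\]
The number $r>0$ is fixed by the conditioning. For even convex $\varphi$, the difference $\varphi(Z+r)-\varphi(Z-r)$ is an odd nondecreasing function of $Z$, and hence of $\varepsilon$. Its mean is nonnegative, which proves the claim for ranks.

Since $\sum_iX_i=0$, we also have $X_1=t-Z'$ and $X_2=-t-Z'$, with $Z'=\frac1n\sum_j\varepsilon_j\abs{Y_j}$. The same argument proves the claim for positions.
\end{proof}

We end by solving \eqref{network}, up to a constant, for the gravity model. Label the particles so that $m_1\ge\cdots\ge m_n$, and let $M_j=m_1+\cdots+m_j$. The natural coordinates are those of Jacobi, which locate each particle relative to the center of mass of the heavier ones:
\[
z_j=x_j-\frac{1}{M_{j-1}}\sum_{i<j}m_ix_i,\qquad j=2,\ldots,n.
\]
Define $w_n,w_{n-1},\ldots,w_2$, in this order, as the positive roots of
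\begin{equation}\label{recursion}
w_j^2=m_jM_{j-1}\Big(w_j+\frac{P_j}{M_j}\Big),\qquad P_j=\sum_{l>j}m_lw_l.
\end{equation}

\begin{prop}\label{jacobi}
Let $Z=(Z_2,\ldots,Z_n)$ be the Jacobi coordinates of $X$ in the gravity model, and let $B=\mathrm{diag}(w_2^{-2},\ldots,w_n^{-2})$. For all masses,
\[
B\preceq\Cov(Z)\preceq32B.
\]
Moreover, $w_l\ge w_j/2$ for $2\le l\le j$, and $\Var(X_i-X_j)\asymp w_j^{-2}$ for $i<j$.
\end{prop}

\begin{proof}
Fix $j$, and let $l$ minimize $w_l$ over $2\le l\le j$. We have $m_l\ge m_j$, $M_{l-1}\ge M_l/2$ and $P_l\ge P_j+(M_j-M_l)w_l$. So \eqref{recursion} gives
\[
w_l^2\ge\frac{m_j}{2}(M_jw_l+P_j)\ge\frac{w_l}{2w_j}\,m_j(M_jw_j+P_j)\ge\frac{w_lw_j}{2}.
\]
This proves that $w_l\ge w_j/2$.

Try the conductances $c_{ij}=m_im_jw_j$ for $i<j$, and let $A$ be the covariance of their free field. The usual decomposition of a weighted variance reads
\[
\sum_{i<j}m_i(x_i-x_j)^2=M_{j-1}z_j^2+\sum_{l=2}^{j-1}\frac{m_lM_{l-1}}{M_l}z_l^2
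\]
for each fixed $j$. Multiply by $m_jw_j$, sum over $j$, and use \eqref{recursion}. The Dirichlet form of the network becomes $\sum_jw_j^2z_j^2$. So the Jacobi coordinates of this free field are independent, with covariance $B$.

For $i<j$ we have
\[
x_j-x_i=z_j+\sum_{i<l<j}\frac{m_l}{M_l}z_l-\frac{M_{i-1}}{M_i}z_i,
\]
where the last term is absent if $i=1$. Since $m_l/M_l\le1/l$, the effective resistances $R'$ of this network satisfy
\[
w_j^{-2}\le R'_{ij}\le\Big(1+4\sum_{l\ge1}l^{-2}\Big)w_j^{-2}\le9w_j^{-2}.
\]
Hence $\Phi(A)\preceq A^{-1}\preceq3\Phi(A)$, and Lemma \ref{compare} gives $A\preceq\Gamma\preceq9A$. By Theorem \ref{cov}, $A\preceq\Sigma\preceq\frac{81\pi}{8}A\preceq32A$. The remaining claims follow.
\end{proof}

\end{document}
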